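\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\title{Mass formulas for cyclic covers in families of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Deligne--Mostow families of cyclic covers of the projective line, of degree $d$ and with any number $n$ of branch points, in characteristic $p$.
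We prove two exact mass formulas for the part of the Jacobian that corresponds to the complex hyperbolic structure of the family.
For $p \equiv 1 \bmod d$, its $p$-rank strata are smooth of the expected dimension, and the number of covers where its $p$-rank is zero is $(p-1)(p^2-1)\cdots(p^{n-3}-1)$ times the volume of Thurston's moduli space of flat cone spheres.
For $p \equiv -1 \bmod d$, we determine the number of smooth covers where it is superspecial.
Every smooth cover occurs with multiplicity one, and the family need not be a Shimura variety.

keywords: cyclic cover, mass formula, $p$-rank, superspecial, Cartier operator, Hodge bundle, excess intersection, cone manifold.

\noindent
MSC20: primary 11G20, 14C17, 14H10; secondary 14G17, 14H40.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p$.
When $p$ is odd, the Legendre curve $y^2=x(x-1)(x-t)$ is supersingular for exactly $(p-1)/2$ values of $t$.
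This form of the Eichler--Deuring mass formula combines two facts: a degree computation for the Hodge bundle, and Igusa's theorem \cite{Igusa} that the Hasse invariant has simple zeros.

Cavalieri and Pries \cite{CP} extended the mass formula to non-ordinary curves in one dimensional families of cyclic covers of $\bP^1$.
They suggested that families of higher dimension could be used to count curves of lower $p$-rank, and they pointed out the difficulties: the geometry and the intersection numbers are more complicated, and the strata may not meet the family in the expected dimension.
To pass from an intersection number to a number of smooth curves, one must also control the multiplicities and the contribution of the boundary.

In this paper, we solve these problems for the families of Deligne and Mostow \cite{DM}, at all primes $p \equiv \pm 1$ modulo the degree.
Such families exist in every dimension.
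We impose no discreteness or arithmeticity condition on the monodromy, so in general there is no class number that could compute the answer.
Its place is taken by the volume of a cone manifold.

\subsection{Deligne--Mostow families}

Fix $d \geq 2$ with $p \nmid d$ and integers $a=(a_1,\ldots,a_n)$ with
\begin{equation} \label{Eball}
0<a_i<d, \qquad a_1+\cdots+a_n=2d.
\end{equation}
The \emph{weights} are $w_i=a_i/d$.
For $B \subset [n]=\{1,\ldots,n\}$, write $w_B=\sum_{i \in B} w_i$.
A point $t \in M_{0,n}$, represented by distinct $t_1,\ldots,t_n \in k$, determines the smooth projective curve
\[X_t: \ y^d=\prod_{i=1}^n (x-t_i)^{a_i}.\]
Two mutually dual characters of $\mu_d$ have the following eigenspaces in $H^0(X_t,\Omega^1)$:
\begin{equation} \label{ELE}
L_t=k \cdot \frac{dx}{y}, \qquad
E_t=\Big\{ \frac{g(x)\, y\, dx}{\prod_i (x-t_i)} \ : \ \deg g \leq n-4 \Big\}.
\end{equation}
Their dimensions are $1$ and $n-3$.

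Suppose that $d>2$ and $p \equiv \pm 1 \bmod d$.
Then these two characters cut out a summand $G_t$, of dimension $n-2$, of the $p$-divisible group of the Jacobian.
If $p \equiv 1 \bmod d$, the Cartier operator $C$ preserves $E_t$, and we denote its stable rank there by $\sigma(t)$.
Either $\sigma(t)=n-3$ and $G_t$ is ordinary, or $\sigma(t)$ is the $p$-rank of $G_t$.
If $p \equiv -1 \bmod d$, then $C$ exchanges the two eigenspaces, and $G_t$ is superspecial precisely when $dx/y$ is exact.
See Section~\ref{SdeRham}.

\subsection{The volume}

Call a partition $P$ of $[n]$ \emph{admissible} if $w_B<1$ for each block $B$.
Such a partition has $|P| \geq 3$ blocks, and $w_P=(w_B)_{B \in P}$ is again a system of weights with sum $2$.
Define
\begin{equation} \label{Evol}
\Theta(P)=\prod_{B \in P}(1-w_B)^{|B|-1}, \qquad
\vol(w)=\frac{1}{n-2}\sum_{P \text{ admissible}} (-1)^{n-|P|}\,(|P|-3)!\ \Theta(P).
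\end{equation}
Thurston \cite{Thurston} showed that the flat metrics on the sphere with cone angles $2\pi(1-w_i)$ give $M_{0,n}(\mathbb{C})$ a complex hyperbolic metric, whose completion is a cone manifold.
By McMullen \cite{McMullen}, $\vol(w)$ is its normalized volume, and $\Theta(P)$ is its solid angle along the stratum where the points in each block collide.
In particular, $\vol(w)>0$.

\subsection{Main result}

\begin{mtheorem}
Suppose that $n \geq 4$ and that $a$ satisfies \eqref{Eball}.
\begin{enumerate}
\item Let $p \equiv 1 \bmod d$.
For $0 \leq j \leq n-3$, the locus
\[Z_j=\{t \in M_{0,n} : \sigma(t) \leq n-3-j\}\]
is non-empty and smooth of pure codimension $j$.
It is irreducible if $j<n-3$.
Moreover,
\begin{equation} \label{Esplit}
\#\{t \in M_{0,n}(k) : \sigma(t)=0\}=(p-1)(p^2-1)\cdots(p^{n-3}-1)\,\vol(w).
\end{equation}
\item Let $p \equiv -1 \bmod d$.
The number $N(w)$ of $t \in M_{0,n}(k)$ for which $dx/y$ is exact is finite, and
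\begin{equation} \label{Einert}
\sum_{P \text{ admissible}} \Theta(P)\,N(w_P)=\frac{p^{n-2}-(-1)^{n}}{p+1}\,\vol(w).
\end{equation}
Here $N(w_P)=1$ when $|P|=3$.
\end{enumerate}
\end{mtheorem}

The quantities being counted are sets of smooth covers, without multiplicities.
The partition into singletons contributes $N(w)$ to \eqref{Einert}, so that formula determines $N(w)$.
We solve it in Corollary~\ref{Cinvert}.

The two parts are proved as Theorems~\ref{Tsplit} and \ref{Tinert}.
Multiplicity one comes from the Kodaira--Spencer map, as in Igusa's argument.
The behavior at the boundary is different in the two cases.
In the first, no singular curve contributes.
In the second, the singular curves form components of excess dimension, and a residue computation shows that each one contributes exactly the solid angle $\Theta(P)$.

\subsection{Corollaries}

The Legendre family is the first member of a series with one family in each dimension.

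\begin{corollary}[see Corollary~\ref{Cheavy}] \label{Cintro}
Consider the $(d-1)$-dimensional family
\[y^d=x(x-1)(x-t_1)\cdots(x-t_{d-1}).\]
If $p \equiv 1 \bmod d$, the number of smooth members with $\sigma=0$ is $\prod_{j=1}^{d-1} \frac{p^j-1}{d}$.
If $p \equiv -1 \bmod d$, the number of smooth members on which $dx/y$ is exact is $\prod_{j=1}^{d-1}\big(\frac{p+1}{d}-j\big)$.
\end{corollary}

For $d \geq 4$, these families are not special in the sense of \cite{Moonen}.
In Section~\ref{Sspecial}, we treat the five special families of dimension at least two that satisfy \eqref{Eball}.
There the Main Theorem describes the whole Jacobian.
For example:

\begin{corollary} \label{Cgenus4}
Let $X$ range over the isomorphism classes of genus $4$ curves $y^3=f(x)$, with $f$ separable of degree $6$.
Then
\begin{align*}
\sum_{X \text{ of $p$-rank } 0} \frac{1}{\#\Aut(X)} &= \frac{(p-1)(p^2-1)(p^3-1)}{19440} && \text{if } p \equiv 1 \bmod 3,\\
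\sum_{X \text{ superspecial}} \frac{1}{\#\Aut(X)} &= \frac{(p-2)(p^2-4p+13)}{19440} && \text{if } p \equiv 2 \bmod 3.
\end{align*}
\end{corollary}

We do not settle the question of \cite{CP} for all cyclic covers.
The method needs an eigenspace of dimension one, and we treat only $p \equiv \pm 1 \bmod d$.
Outside the special families it gives no information about the complement of $G_t$, so it does not produce supersingular curves of large genus.
Earlier work, including the sources of the techniques, is discussed in Section~\ref{Sother}.

\section{Background}

\subsection{Cyclic covers of $\bP^1$}

Let $\chi$ be the faithful character by which $\mu_d$ acts on $1/y$.
We allow covers to be disconnected.
The $\chi^{\pm 1}$-parts of the cohomology restrict isomorphically to one connected component, so they depend only on the weights.

For any cover $y^d=\prod (x-t_i)^{b_i}$ with $\sum b_i \equiv 0 \bmod d$, the $\chi$-part of $H^0(\Omega^1)$ has dimension
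\begin{equation} \label{ECW}
\max\Big(0,\ \sum_i \langle b_i/d \rangle-1\Big),
\end{equation}
where $\langle \cdot \rangle$ is the fractional part; see \cite{Bouw}.
This gives \eqref{ELE}.

\subsection{Moduli of admissible covers and the boundary}

Let $\cA$ be the stack of admissible $\mu_d$-covers with inertia type $a$, in the sense of \cite{ACV}.
It is smooth and proper, with coarse space $\Mbar_{0,n}$, and it is a $\mu_d$-gerbe over $M_{0,n}$.
Let $D_B$ be the boundary divisor of $\Mbar_{0,n}$ that separates $B$ from its complement.
On $\cA$, a local equation $q_B$ of $D_B$ is the $d_B$-th power of a local parameter, where $d_B$ is the denominator of $w_B$.
Thus $q_B^{w_B}$ and $q_B^{1-w_B}$ make sense, up to units, when $w_B \leq 1$.

We identify the rational Chow rings of $\cA$ and $\Mbar_{0,n}$ by pullback.
All degrees are computed on $\Mbar_{0,n}$, so a reduced point over $M_{0,n}$ has degree one.

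Let $L$ and $E$ be the $\chi$- and $\chi^{-1}$-parts of the Hodge bundle on $\cA$.
Their ranks are $1$ and $n-3$.
Write $\ell=c_1(L)$.

Let $X \to T$ be a cover in $\cA(k)$.
It is \emph{cuspidal} if some node of $T$ cuts off a set $B$ with $w_B=1$.
The special points of a component of $T$ divide $[n]$ into parts.
The component is \emph{central} if this partition is admissible.

\begin{lemma} \label{Lboundary}
Let $X \to T$ be a cover in $\cA(k)$, and let $\omega$ generate its fiber of $L$.
\begin{enumerate}
\item If the cover is cuspidal, then $C\omega \neq 0$.
\item Otherwise, $T$ has a unique central component.
If $P$ is its partition, the cover of this component has weights $w_P$.
The $\chi^{\pm 1}$-parts of the complex $\cO_X \to \omega_X$, pushed forward to $T$, agree with those for the normalization of $X$.
The form $\omega$ is supported over the central component.
\end{enumerate}
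\end{lemma}

\begin{proof}
The exponents of the cover of a component of $T$ are the weights of its parts, modulo $1$.
Their fractional parts add up to $2$ if the component is central, and to at most $1$ if not.
By \eqref{ECW}, only a central component carries a non-zero holomorphic $\chi$-eigenform.

In the cuspidal case, every component has a part of weight at least $1$.
So $\omega$ has a non-zero residue at some node, and so does $C\omega$.

Otherwise, each node has one side of weight less than $1$ and one of weight greater than $1$.
Repeatedly crossing a node towards its heavy side leads to a central component.
From any other component, the part in the direction of that one has weight greater than $1$.
This proves uniqueness.
The stabilizer of each node of $X$ is non-trivial.
The sheaves $\cO_X$ and $\omega_X$ differ from those of the normalization by skyscraper sheaves on which these stabilizers act trivially.
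These have no $\chi^{\pm1}$-part, and the remaining claims follow.
\end{proof}

The same argument applies in families over a non-cuspidal boundary stratum.

\subsection{De Rham cohomology} \label{SdeRham}

Let $H$ be the $\chi$-part of the first relative hypercohomology of $\cO \to \omega$ on the universal cover over $\cA$.
This is a vector bundle of rank $n-2$, with Hodge filtration
\begin{equation} \label{Ehodge}
0 \to L \to H \to E^\vee \to 0.
\end{equation}
Let $\Fr$ be the absolute Frobenius of the base.
The Cartier isomorphism, which holds for families of nodal curves \cite[Theorem~4.12]{Kato}, \cite{Illusie}, gives the conjugate filtration:
\begin{align}
0 \to \Fr^*(H/L) \xrightarrow{\ \varphi\ } H \to \Fr^*L \to 0 && \text{if } p \equiv 1 \bmod d, \label{Econj1}\\
0 \to \Fr^*L^\vee \xrightarrow{\ \varphi\ } H \to \Fr^*E \to 0 && \text{if } p \equiv -1 \bmod d. \label{Econj2}
\end{align}
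These sequences commute with base change.
Over $M_{0,n}$, they are horizontal for the Gauss--Manin connection $\nabla$ on $H$ and the canonical connections on Frobenius pullbacks \cite[Section~2.3]{Katz}.

In both cases, the restriction of the right hand map to $L$ is the linearized Cartier operator.
In \eqref{Econj1}, the map $\varphi$ induces the Frobenius $\Phi$ on $H/L=H^1(X,\cO)_\chi$.
It is dual to $C$ on $E$, so its stable rank is $\sigma$.
In particular, $\sigma<n-3$ if and only if $L \subset \mathrm{im}(\varphi)$, that is, if and only if $C(L)=0$.

In \eqref{Econj2}, $C(L)=0$ says that the Hodge and conjugate filtrations coincide on $H$.
By duality they then coincide on the $\chi^{-1}$-part, so $C(E)=0$ as well.
These remarks justify the descriptions of $G_t$ in the introduction.

\begin{lemma} \label{LKS}
Let $t \in M_{0,n}(k)$ and let $\omega$ be a local generator of $L$.
\begin{enumerate}
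\item The map $\xi \mapsto \nabla_\xi \omega$ is an isomorphism from $T_tM_{0,n}$ to $H_t/L_t$.
\item View $\xi$ as a point with values in $k[\epsilon]=k[\epsilon]/(\epsilon^2)$, and use $\nabla$ to identify $\xi^*H$ with $H_t \otimes k[\epsilon]$.
Then $\xi^*L$ is spanned by $\omega+\epsilon\nabla_\xi\omega$, while every subbundle of the form $\varphi(\Fr^*M)$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kodaira--Spencer map in (1) is dual to the multiplication map from $L_t \otimes E_t$ to the cotangent space $H^0(\bP^1,(\Omega^1)^{\otimes 2}(\sum t_i))$.
By \eqref{ELE}, the products are the differentials $g(x)\,dx^2/\prod(x-t_i)$ with $\deg g \leq n-4$.
So the multiplication map is bijective.

For (2), the Frobenius of $k[\epsilon]$ factors through $k$.
Hence $\Fr^*M$ is constant for the canonical connection, and $\varphi$ is horizontal.
\end{proof}

\section{Main Theorems}

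We use the equality
\begin{equation} \label{Edegree}
\int_{\Mbar_{0,n}} \ell^{n-3}=\vol(w)>0.
\end{equation}
It is established in Section~\ref{Sclass}, independently of this section.

\subsection{First main result}

\begin{theorem} \label{Tsplit}
Part (1) of the Main Theorem holds.
\end{theorem}

\begin{proof}
\emph{Step 1: Hasse invariants.}
We define closed substacks $\cA=\Zbar_0 \supset \cdots \supset \Zbar_{n-3}$ and, on $\Zbar_j$, a flag of subbundles
\[H=H_0 \supset H_1 \supset \cdots \supset H_j \supset L, \qquad H_{i-1}/H_i \cong L^{\otimes p^i}.\]
Given these for some $j<n-3$, put $H_{j+1}=\varphi(\Fr^*(H_j/L))$ on $\Zbar_j$.
For $j=0$, the quotient $H_0/H_1$ is $L^{\otimes p}$ by \eqref{Econj1}.
For $j>0$, we have $H_{j+1} \subset H_j$, with quotient $\Fr^*(H_{j-1}/H_j) \cong L^{\otimes p^{j+1}}$.
The map $L \to H_j/H_{j+1}$ is therefore a section
\[h_{j+1} \in H^0\big(\Zbar_j,\ L^{\otimes (p^{j+1}-1)}\big).\]
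Let $\Zbar_{j+1}$ be its zero scheme.

At a point of $\Zbar_j$, the image of $\Phi^i$ is $H_i/L$ for $i \leq j$, and $H_j/L$ has dimension $n-3-j$.
If $h_{j+1} \neq 0$ there, then $H_{j+1}+L=H_j$, so $\Phi$ maps $H_j/L$ onto itself.
It follows that the points of $\Zbar_j$ are exactly those with $\sigma \leq n-3-j$.

\emph{Step 2: the interior.}
Let $t \in Z_j$ with $j \geq 1$.
If $\xi$ is tangent to $\Zbar_{j-1}$, then $\xi^*H_j$ is constant by Lemma~\ref{LKS}(2).
So $\xi$ is tangent to $\Zbar_j$ if and only if $\nabla_\xi\omega \in H_j$.
By induction on $j$ and Lemma~\ref{LKS}(1), the tangent space of $\Zbar_j$ at $t$ is isomorphic to $H_j/L$.
It has codimension $j$.
Since $\Zbar_j$ is locally defined by $j$ equations, it is smooth of codimension $j$ at $t$.

\emph{Step 3: the boundary.}
By Lemma~\ref{Lboundary}(1), no cuspidal cover lies in $\Zbar_1$.
Let $S$ be a non-cuspidal open boundary stratum, with central partition $P$.
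The projection $S \to M_{0,|P|}$ is smooth.
By Lemma~\ref{Lboundary}(2), $H|_S=H^c \oplus H'$, where $H^c$ comes from the central component and contains $L$.
The Hodge subbundle of $H'$ is zero, so $\varphi$ is an isomorphism $\Fr^*H' \to H'$.
As $H'$ has rank $n-|P|$, we find that $\sigma \geq n-|P|$ on $S$.
Thus $\Zbar_j$ misses $S$ if $j>|P|-3$.

If $j \leq |P|-3$, then $H_i=H_i^c \oplus H'$ for $i \leq j$.
So $h_1,\ldots,h_j$ restrict to the Hasse invariants for the weights $w_P$.
By Step 2 for $w_P$, the intersection $\Zbar_j \cap S$ is smooth of codimension $j$ in $S$.
The $j$ local equations of $\Zbar_j$ therefore have independent differentials along it.

We conclude that $\Zbar_j$ is smooth of pure codimension $j$, that none of its components lies in the boundary, and that $\Zbar_{n-3}$ is disjoint from the boundary.

\emph{Step 4: the count.}
Each $\Zbar_{j}$ is a Cartier divisor in $\Zbar_{j-1}$, so
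\[[\Zbar_j]=(p-1)(p^2-1)\cdots(p^j-1)\,\ell^j.\]
For $j=n-3$, this and \eqref{Edegree} give \eqref{Esplit}.
In particular, every $Z_j$ is non-empty.

\emph{Step 5: irreducibility.}
Given an irreducible complete curve in $\cA$, take the largest $j$ such that it lies in $\Zbar_j$.
Then $j<n-3$, and $h_{j+1}$ does not vanish identically on the curve.
So $\ell$ is nef.

Suppose that $1 \leq j<n-3$ and that $\Zbar_{j-1}$ is irreducible.
Its dimension is at least $2$, and the top self-intersection of $\ell$ on it is positive by Step 4.
So $\Zbar_j$ is a big and nef effective divisor on it.
By the Hodge index theorem, applied on the coarse space, such a divisor is connected.
Being smooth, $\Zbar_j$ is irreducible, and so is $Z_j$.
\end{proof}

\subsection{The multiplicity of the boundary}

For the rest of this section, let $p \equiv -1 \bmod d$.
By \eqref{Econj2}, the Cartier operator on $L$ is a section $s$ of the rank $n-3$ bundle
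\[W=L^\vee \otimes \Fr^*E.\]

\begin{lemma} \label{Lreduced}
Over $M_{0,n}$, the zero scheme of $s$ is finite and reduced.
\end{lemma}

\begin{proof}
It is defined by the condition $L=\mathrm{im}(\varphi)$.
By Lemma~\ref{LKS}(2), a tangent vector $\xi$ to it satisfies $\nabla_\xi\omega \in L$.
By Lemma~\ref{LKS}(1), $\xi=0$.
\end{proof}

By Lemma~\ref{Lboundary}, $s$ vanishes at a point of $\cA$ if and only if the cover is not cuspidal and $dx/y$ is exact on its central part.
So the zero set of $s$ is a disjoint union of closed sets $F_{P,u}$.
Here $P$ is an admissible partition, $u \in M_{0,|P|}$ is one of the $N(w_P)$ points where $dx/y$ is exact, and $F_{P,u}$ consists of the covers with central component $(P,u)$.
The coarse space of $F_{P,u}$ is
\[\{u\} \times \prod_{B \in P^*} \Mbar_{0,|B|+1}, \qquad P^*=\{B \in P : |B| \geq 2\}.\]
To find the scheme structure along $F_{P,u}$, we need an elementary fact.

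\begin{lemma} \label{Lresidue}
Let $z_1,\ldots,z_m \in k$ be distinct, with $m \geq 2$.
Let $c_1,\ldots,c_m$ be positive integers with sum $c \leq p$.
Then $dx/\prod(x-z_l)^{c_l}$ has a non-zero residue at one of $z_2,\ldots,z_m$.
\end{lemma}

\begin{proof}
The form has order $c-2 \geq 0$ at $\infty$.
If the claim fails, all residues vanish, by the residue theorem.
Integrating the partial fraction expansion, we write the form as $df$, where $f(\infty)=0$ and $\deg f \leq c-m$.
The order $e$ of $f$ at $\infty$ satisfies $1 \leq e \leq c-2<p$.
So $df$ has order $e-1<c-2$ at $\infty$, a contradiction.
\end{proof}

\begin{proposition} \label{Plocal}
Near any point of $F_{P,u}$, the ideal of the zero scheme of $s$ is generated by:
\begin{enumerate}
\item the functions $q_B^{1-w_B}$ for $B \in P^*$; and
\item $|P|-3$ functions whose restrictions to the reduced intersection of the $D_B$, for $B \in P^*$, generate the pullback of the maximal ideal of $u$.
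\end{enumerate}
\end{proposition}

\begin{proof}
Let $(R,\fm)$ be the universal deformation ring of the given cover $X \to T$.

\emph{Step 1: coordinates.}
A \emph{cluster} is a set $B$ of weight less than $1$ that is cut off by a node of $T$.
Two clusters are nested or disjoint, and the maximal clusters are the elements of $P^*$.
We label the central component by $[n]$.
We label every other component by the cluster cut off by its node towards the center.
The \emph{children} of a label are the other parts determined by its component; they are clusters or singletons.
Write $B \vee i$ for the smallest label containing $B$ and $i$.
Set
\[\varepsilon_B=\prod_{B' \supseteq B} q_{B'}, \qquad Y_B=\prod_{B' \supseteq B} q_{B'}^{w_{B'}},\]
where $B'$ runs over clusters.
Thus $\varepsilon_{[n]}=Y_{[n]}=1$.

Choose a coordinate $x$ on the central component for which $\infty$ is not a special point.
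The branch points are then elements $t_i \in R$.
The difference $t_i-t_j$ is a unit times $\varepsilon_B$, where $B$ is the smallest label containing $i$ and $j$.
The cover is \'etale over the generic point of the central component, so its generic fiber can be written as $y^d=\prod(x-t_i)^{a_i}$.

Order the children $B_1,\ldots,B_m$ of each label $B$.
Choose indices $i(B) \in B$, for all labels and singletons, so that $i(B)=i(B_1)$.
A coordinate $x_B$ on the component $B$ is given by $x=t_{i(B)}+\varepsilon_Bx_B$.
For $i \in B$, we have $x-t_i=\varepsilon_B(x_B-z_i)$, where $z_i \equiv z_j \bmod \fm$ exactly when $i$ and $j$ lie in the same child.
For $i \notin B$, the polynomial $(x-t_i)/\varepsilon_{B \vee i} \in R[x_B]$ reduces to a non-zero constant.
Since $\prod_i \varepsilon_{B \vee i}^{w_i}=Y_B$, the function $y/Y_B$ is a unit at the generic points of $X$ over the component $B$.

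\emph{Step 2: a basis of differentials.}
Let $E^+$ be the $R$-module of $\chi^{-1}$-eigensections of the relative dualizing sheaf with poles of order at most $3$ over $x=\infty$.
The $\chi^{-1}$-part of $H^1(X,\omega_X)$ is zero.
So $E^+$ is free of rank $n$, its formation commutes with base change, and $E$ is a direct summand of it.
Put
\[\eta_i=\frac{y\,dx}{x-t_i}, \qquad
\theta_{B,l}=\frac{\eta_{i(B_l)}-\eta_{i(B_1)}}{Y_B}
=\frac{(t_{i(B_l)}-t_{i(B_1)})\,y\,dx}{Y_B\,(x-t_{i(B_l)})(x-t_{i(B_1)})},\]
where $B$ is a cluster and $2 \leq l \leq m$.
We claim that the $\theta_{B,l}$, together with the $\eta_{i(B)}$ for $B \in P$, form a basis of $E^+$.
There are $n$ of these forms, and they have the allowed poles on the generic fiber.

Consider the generic points of $X$ over a component $A$.
Up to a local generator of the dualizing sheaf, $\eta_i$ equals $Y_A\varepsilon_A/\varepsilon_{A \vee i}$.
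This is $1$ if $A$ is central and lies in $\fm$ otherwise.
The corresponding factor for $\theta_{B,l}$ is
\[\frac{\varepsilon_B\,Y_A\,\varepsilon_A}{Y_B\ \varepsilon_{A \vee i(B_l)}\ \varepsilon_{A \vee i(B_1)}}.\]
If $A=B$, it is $1$.
If $A \subsetneq B$, one of the two labels $A \vee i(B_l)$ and $A \vee i(B_1)$ is $B$, and the factor is a multiple of $Y_A/Y_B \in \fm$.
If $A \not\subseteq B$, both labels equal the same $A' \supsetneq B$, and the factor is a multiple of
\[\frac{\varepsilon_B/\varepsilon_{A'}}{Y_B/Y_{A'}}=\prod_{B \subseteq B' \subsetneq A'} q_{B'}^{1-w_{B'}} \in \fm.\]

The total space is normal, and every vertical prime divisor contains a component of $X$.
So all these forms belong to $E^+$.
The reduction of each one is supported over a single component of $T$.
The reductions supported over the same component are linearly independent, by partial fractions.
This proves the claim.

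The reductions of the $\theta_{B,l}$ have no poles over $\infty$, so they lie in $E/\fm E$.
Consequently, the coordinates dual to all the $\theta_{B,l}$ and to $|P|-3$ suitable forms $\eta_{i(B)}$ restrict to a system of coordinates on $E$.

\emph{Step 3: the Cartier operator.}
Let $c_i=(p+1)w_i$.
This is an integer with $1 \leq c_i \leq p$.
By Step 1, the form $\omega=dx/y$ has the factor $\varepsilon_A/Y_A \in R$ over the component $A$, so it generates $L$.
We have
\[\omega=y^p\,\alpha, \qquad \alpha=\frac{dx}{\prod(x-t_i)^{c_i}}.\]
Let $r_i$ be the residue of $\alpha$ at $t_i$, and let $r_S=\sum_{i \in S}r_i$.
Because $c_i \leq p$, the form $\alpha-\sum r_i\,dx/(x-t_i)$ is exact.
So the image of $\omega$ in $\Fr^*E^+$ is
\begin{equation} \label{Ecoords}
\sum_i r_i \Fr^*\eta_i=\sum_{B \in P} r_B \Fr^*\eta_{i(B)}+\sum_{B \text{ cluster}}\ \sum_{l \geq 2} r_{B_l}Y_B^p\, \Fr^*\theta_{B,l}.
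\end{equation}
The equality follows by telescoping along the chain of clusters that contain $i$.

In the coordinate $x_B$,
\[\alpha=\frac{\varepsilon_B}{Y_B^{p+1}} \cdot \frac{dx_B}{U(x_B)\prod_{i \in B}(x_B-z_i)^{c_i}},\]
where $U \in R[x_B]$ reduces to a non-zero constant.
The factors of the denominator that do not come from $B_l$ are invertible modulo the monic polynomial $\prod_{i \in B_l}(x_B-z_i)^{c_i}$.
Therefore
\[r_{B_l}Y_B^p=(\varepsilon_B/Y_B)\,\rho_{B,l}\]
with $\rho_{B,l} \in R$, and the reduction of $\rho_{B,l}$ is the residue of the reduced form at the point of $B_l$.

If $B$ is a cluster, the reduced form has total pole order $(p+1)w_B \leq p$.
By Lemma~\ref{Lresidue}, some $\rho_{B,l}$ with $l \geq 2$ is a unit.
So the coefficients in \eqref{Ecoords} attached to $B$ generate the ideal of
\[\varepsilon_B/Y_B=\prod_{B' \supseteq B}q_{B'}^{1-w_{B'}}.\]
As $B$ varies, these ideals add up to the ideal generated by the functions in (1).

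In the same way, $r_B \in R$ for $B \in P$.
Where the $q_B$ with $B \in P^*$ vanish, the $r_B$ become the residues that define $s$ for the weights $w_P$.
The $|P|-3$ of them selected in Step 2 satisfy (2), by Lemma~\ref{Lreduced} for $w_P$.
\end{proof}

\subsection{Second main result}

\begin{theorem} \label{Tinert}
Part (2) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Finiteness is Lemma~\ref{Lreduced}.
We compute the degree of $c_{n-3}(W)$ in two ways.

By \eqref{Ehodge} and \eqref{Econj2}, the bundles $H$ and $\Fr^*H^\vee$ have the same class in $K$-theory.
So $\ch_i(H)=(-p)^i\ch_i(H)$, which forces $\ch_i(H)=0$ for $i \geq 1$.
Thus $\ch(E)=(n-2)-e^{-\ell}$ and $\ch(W)=(n-2)e^{-\ell}-e^{-(p+1)\ell}$.
Equivalently,
\begin{equation} \label{EchernW}
c(W)=\frac{(1-\ell)^{n-2}}{1-(p+1)\ell}.
\end{equation}
The coefficient of $\ell^{n-3}$ is $(p^{n-2}-(-1)^n)/(p+1)$.
By \eqref{Edegree}, the degree of $c_{n-3}(W)$ is the right hand side of \eqref{Einert}.

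Now let $\Gamma$ be the part of the zero scheme of $s$ supported on $F=F_{P,u}$.
By Proposition~\ref{Plocal}, $\Gamma$ is regularly embedded in $\cA$.
It lies in the intersection of the Cartier divisors $q_B^{1-w_B}=0$ for $B \in P^*$, whose classes are $(1-w_B)D_B$.
Its normal bundle in that intersection restricts on $F$ to the pullback of $T_uM_{0,|P|}$.
So its cycle and its normal bundle $\mathcal{N}$ in $\cA$ satisfy
\[[\Gamma]=\prod_{B \in P^*}(1-w_B) \cdot \Big[\{u\} \times \prod_{B \in P^*}\Mbar_{0,|B|+1}\Big],
\qquad c(\mathcal{N})|_F=\prod_{B \in P^*}\big(1+(1-w_B)D_B\big).\]
The excess intersection formula \cite[Proposition~6.1, Section~14.1]{Fulton}, \cite{Vistoli} says that $\Gamma$ contributes the degree of $c(W)\,c(\mathcal{N})^{-1} \cap [\Gamma]$.

The central cover does not vary on $F$.
So $L|_F$ is torsion, and $c(W)|_F=1$ by \eqref{EchernW}.
Also $D_B|_F=-\psi$, where $\psi$ is the cotangent class at the attaching point on $\Mbar_{0,|B|+1}$.
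Since $\psi^{|B|-2}$ has degree $1$, the contribution is
\[\prod_{B \in P^*} \int_{\Mbar_{0,|B|+1}} \frac{1-w_B}{1-(1-w_B)\psi}=\prod_{B \in P^*}(1-w_B)^{|B|-1}=\Theta(P).\]
Summing over all pairs $(P,u)$ gives the left hand side of \eqref{Einert}.
\end{proof}

\section{Evaluating the mass formulas} \label{Sclass}

\subsection{The class of the Hodge line}

In this subsection, each boundary divisor is written once as $D_B$, with $w_B \leq 1$.
Let $K$ be the canonical class of $\Mbar_{0,n}$.
Koziarz and Nguyen express the volume of Thurston's metric as an intersection number, and McMullen expresses it as the sum \eqref{Evol}.
Together, their results give the following statement.

\begin{theorem}[{\cite[Theorem~1.1]{KN}, \cite[Theorem~1.2]{McMullen}}] \label{TKN}
Let $D_w=\sum_B \big(1-(|B|-1)(1-w_B)\big)D_B$.
Then
\[\int_{\Mbar_{0,n}}\Big(\frac{K+D_w}{n-2}\Big)^{n-3}=\vol(w)>0.\]
\end{theorem}

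This intersection number does not depend on the characteristic.
So \eqref{Edegree} follows from the first formula below, which is essentially contained in \cite{KN}.

\begin{lemma} \label{Lclass}
We have $(n-2)\ell=K+D_w$.
For each $i$, we also have
\[\ell=(1-w_i)\psi_i-\sum_{B \ni i}(1-w_B)D_B.\]
\end{lemma}

\begin{proof}
Let $\pi$ be the universal curve over $\Mbar_{0,n}$, with sections $S_i$.
Let $T_B$ be the component over $D_B$ that carries the points of $B$.
Over $M_{0,n}$, the form $(dx/y)^d$ trivializes $\omega_\pi^{\otimes d}(\sum a_iS_i)$ on each fiber.

Near the generic point of $D_B$, take $x$ to be a coordinate on the other component, and substitute $x=t_i+q_Bx_B$ with $i \in B$.
This shows that $dx/y$ generates $L$ and vanishes to order $1-w_B$ along $T_B$.
Hence
\[c_1(\omega_\pi)+\sum_i w_iS_i=\pi^*\ell+\sum_B(1-w_B)T_B.\]
Restricting to $S_i$ gives the second formula.

For the first, multiply by $c_1(\omega_\pi)+\sum S_i$ and push forward.
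This class is trivial on each $S_i$.
It has degree $n-2$ on the fibers of $\pi$ and degree $|B|-1$ on those of $T_B$.
The pushforward of its square is $\kappa_1=K+\sum D_B$.
So
\[K+\sum_B D_B=(n-2)\ell+\sum_B(|B|-1)(1-w_B)D_B. \qedhere\]
\end{proof}

\subsection{The number of smooth covers}

We use a form of the Abel--Hurwitz identity.
In the next lemma, $\Theta$ is defined by \eqref{Evol} for all partitions, admissible or not.

\begin{lemma} \label{LAbel}
For a non-empty set $S \subset [n]$ and a variable $z$,
\[\sum_{Q \text{ a partition of } S} (z-1)(z-2)\cdots(z-|Q|+1)\,\Theta(Q)=(z-w_S)^{|S|-1}.\]
\end{lemma}

\begin{proof}
In $\mathbb{Q}[v_1,\ldots,v_n]/(v_1^2,\ldots,v_n^2)$, let $u$ be the nilpotent solution of $u=\sum v_ie^{-w_iu}$.
By Lagrange inversion, the coefficient of $\prod_{i \in B}v_i$ in $e^{zu}$ is $z(z-w_B)^{|B|-1}$.
In particular, its coefficient in $e^u$ is $(1-w_B)^{|B|-1}$.
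Expand $e^{zu}=(1+(e^u-1))^z$ by the binomial theorem, compare the coefficients of $\prod_{i \in S}v_i$, and divide by $z$.
\end{proof}

\begin{corollary} \label{Cinvert}
If $p \equiv -1 \bmod d$, then
\[N(w)=\sum_{P \text{ admissible}} \Big(\prod_{B \in P}\ \prod_{j=1}^{|B|-1}(w_B-j)\Big)\,\frac{p^{|P|-2}-(-1)^{|P|}}{p+1}\,\vol(w_P).\]
In particular, $N(w)$ is a polynomial in $p$ of degree $n-3$, with leading coefficient $\vol(w)$.
\end{corollary}

\begin{proof}
Order the admissible partitions by refinement.
If $Q$ refines $P$, let $m_B$ be the number of blocks of $Q$ inside $B \in P$, and put
\[\Theta(Q,P)=\prod_{B \in P}(1-w_B)^{m_B-1}, \qquad \Theta'(Q,P)=\prod_{B \in P}\ \prod_{j=1}^{m_B-1}(w_B-j).\]
Apply Lemma~\ref{LAbel} to the weights $w_Q$ inside each block $B$, with $z=w_B$.
It shows that the product of these two square matrices is the identity.
The equations \eqref{Einert} for all the $w_Q$ form a linear system with matrix $\Theta$; for $|Q|=3$ the equation reads $1=1$.
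Multiplying by $\Theta'$ gives the result.
\end{proof}

\section{Examples}

\subsection{Generalized Legendre families}

\begin{corollary} \label{Cheavy}
Suppose that $w_i+w_n \geq 1$ for all $i<n$, and let $\nu=1-w_n$.
Then $\vol(w)=\nu^{n-3}$.
If $p \equiv -1 \bmod d$, then
\[N(w)=\prod_{j=1}^{n-3}\big((p+1)\nu-j\big).\]
\end{corollary}

\begin{proof}
By Lemma~\ref{Lclass}, $\ell=\nu\psi_n$, which gives the volume.

In an admissible partition $P$, the point $n$ is a singleton, so $w_P$ satisfies the same hypothesis with the same $\nu$.
By induction, it is enough to check that the stated products satisfy \eqref{Einert}.

Let $S=[n-1]$ and $m=(p+1)\nu$.
Every proper subset of $S$ has weight at most $1$.
So for a partition $Q$ of $S$ with $|Q| \geq 2$, either $Q \cup \{\{n\}\}$ is admissible or $\Theta(Q)=0$.
Apply Lemma~\ref{LAbel} with $z=m+1$, using $w_S=1+\nu$, and move the term with $|Q|=1$ to the right:
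\[m\sum_{|Q| \geq 2}\Theta(Q)\prod_{j=1}^{|Q|-2}(m-j)=(p\nu)^{n-2}-(-\nu)^{n-2}.\]
After division by $m$, this is \eqref{Einert}.
\end{proof}

Corollary~\ref{Cintro} is the case $n=d+2$ and $a=(1,\ldots,1,d-1)$, with the last branch point at $\infty$.

\subsection{Special families} \label{Sspecial}

The labels below are those of \cite[Table~1]{Moonen}.

\begin{corollary} \label{Cmoonen}
Consider one of the families in the table.
If $p \equiv 1 \bmod d$, the smallest $p$-rank in the family is $g-n+2$, and \eqref{Esplit} is the number of $t \in M_{0,n}(k)$ where it occurs.
If $p \equiv -1 \bmod d$, the last column is the number of $t \in M_{0,n}(k)$ for which $X_t$ is superspecial.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Label & $d$ & $a$ & $g$ & $\vol(w)$ & $N(w)$ \\ \hline
$M[6]$ & $3$ & $(1,1,1,1,2)$ & $3$ & $1/9$ & $(p-2)(p-5)/9$ \\ \hline
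$M[8]$ & $4$ & $(1,1,2,2,2)$ & $3$ & $1/8$ & $(p-3)^2/8$ \\ \hline
$M[10]$ & $3$ & $(1,1,1,1,1,1)$ & $4$ & $1/9$ & $(p-2)(p^2-4p+13)/9$ \\ \hline
$M[14]$ & $6$ & $(2,2,2,3,3)$ & $4$ & $1/6$ & $(p^2-4p+7)/6$ \\ \hline
$M[16]$ & $5$ & $(2,2,2,2,2)$ & $6$ & $1/5$ & $(p^2-3p+6)/5$ \\ \hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
By \eqref{ECW}, for each dual pair of characters other than $\chi^{\pm1}$, one of the two eigenspaces in $H^0(X_t,\Omega^1)$ is zero.
On the other, $C$ is bijective if $p \equiv 1 \bmod d$, as in Step 3 of Theorem~\ref{Tsplit}, and is zero if $p \equiv -1 \bmod d$.
So it remains to compute the table.

The volumes come from \eqref{Evol}.
For $d=3$, let $N_4,N_5,N_6$ be the values of $N$ for the inertia types $(1,1,2,2)$, $(1,1,1,1,2)$ and $(1,1,1,1,1,1)$.
Then \eqref{Einert} reads
\[N_4+\tfrac13=\tfrac{p-1}{3}, \qquad N_5+2N_4+\tfrac13=\tfrac{p^2-p+1}{9}, \qquad N_6+5N_5+5N_4+\tfrac59=\tfrac{p^3-p^2+p-1}{9}.\]
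For $M[8]$, $M[14]$ and $M[16]$, the boundary terms of \eqref{Einert} are, respectively,
\[\tfrac{p-1}{4}+\tfrac{3(p-3)}{8}+\tfrac38, \qquad \tfrac{p-2}{3}+\tfrac{p-5}{6}+\tfrac12, \qquad \tfrac{2(p-4)}{5}+\tfrac35.\]
Solving for $N(w)$ gives the last column.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cgenus4}]
This is the family $M[10]$.
Twice the trigonal pencil of $X$ is canonical, so this pencil is the only one.
Hence $\Aut(X)/\mu_3$ is the stabilizer of the branch locus in $\mathrm{PGL}_2(k)$.
The curve $X$ therefore arises from $3 \cdot 6!/\#\Aut(X)$ points of $M_{0,6}$.
Now divide the counts of Corollary~\ref{Cmoonen} by $2160$.
\end{proof}

\begin{example}
For $d=12$ and $a=(3,3,3,7,8)$, the monodromy group is one of the non-arithmetic lattices of \cite{DM}.
Here $\vol(w)=13/144$.
If $p \equiv 1 \bmod 12$, there are $13(p-1)(p^2-1)/144$ points with $\sigma=0$.
If $p \equiv -1 \bmod 12$, then $N(w)=(13p^2-82p+193)/144$.
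\end{example}

\subsection{Comparison with earlier counts}

For $d=2$ and $n=4$, we have $\vol(w)=1/2$, and both parts of the Main Theorem give Igusa's number $(p-1)/2$.

For $d=3$ and $a=(1,1,2,2)$, the two parts give $(p-1)/3$ and $(p-2)/3$.
This agrees with the number $\lfloor (p-1)/3 \rfloor$ of supersingular parameters found by Ibukiyama, Katsura and Oort \cite{IKO}.

For $p=5$, the second sum in Corollary~\ref{Cgenus4} is $1/360$.
This is consistent with the result of Kudo and Harashita \cite{KH} that there is a single superspecial curve of genus $4$ in characteristic $5$.
That curve is $y^3=x^5-x$, whose automorphism group has order $360$.

\section{Other work} \label{Sother}

The closest earlier result is \cite{CP}, which treats $n=4$ for all eigenspaces at once.
The generic $p$-rank and Newton polygon of a family of cyclic covers are studied by Bouw \cite{Bouw} and Blache \cite{Blache}.
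Our formulas concern the deepest strata instead.

For Shimura varieties, mass formulas of the same shape follow from adelic methods; see Gross \cite{Gross} and Terakado and Yu \cite{TY}.
Those formulas count abelian varieties, decomposable ones included.
Among our families they apply to the whole Jacobian only in the special cases.
Superspecial curves of genus $3$ were enumerated by Brock \cite{Brock}, and we do not claim the genus $3$ entries in the last column of Corollary~\ref{Cmoonen} as new.

Several of the techniques are borrowed.
Lemma~\ref{LKS}(1) is the algebraic form of the local Torelli theorem of \cite{DM}.
Steps 1 and 2 of Theorem~\ref{Tsplit} follow the treatment of the height stratification of unitary Shimura varieties by Harris and Taylor \cite{HT} and Ito \cite{Ito}.
The one dimensional formal groups that arise from Picard curves are studied in \cite{BT}.
Comparing the Hodge and conjugate filtrations to kill Chern classes is an idea from van der Geer \cite{vdG}.
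Multiplicity one theorems related to Lemma~\ref{Lreduced} were proved for superspecial hyperelliptic curves by Harashita and Yamamoto \cite{HY} and Yamamoto \cite{Yamamoto}.

To our knowledge, the new contributions are the analysis at the boundary, in particular Proposition~\ref{Plocal}, and the resulting exact counts in every dimension.

\end{document}
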